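\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem*{definition}{Definition}

\def\G{\Gamma}
\def\Z{\mathbb{Z}}
\def\TT{\mathcal{T}}
\def\GG{\mathcal{G}}
\def\sm{\setminus}
\def\ol{\overline}
\def\wti{\widetilde}
\def\what{\widehat}

\begin{document}
\title[A short proof of Grothendieck rigidity]{A short proof of Grothendieck rigidity for 3-manifold groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Boileau and Friedl proved that a compact, orientable, irreducible 3-manifold with empty or toroidal boundary has Grothendieck rigid fundamental group. We give a short proof that uses neither the work of Agol and Wise nor profinite trees.
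\end{abstract}

\maketitle

\section{Introduction}
Write $\what{\pi}$ for the profinite completion of a group $\pi$, that is, the inverse limit of its finite quotients. The following question goes back to \cite{Gr70}.

\begin{problem}\emph{\textbf{(Grothendieck)}}
Suppose that an inclusion $\G\subset\pi$ of finitely presented residually finite groups induces an isomorphism $\what{\G}\to\what{\pi}$. Must $\G$ be all of $\pi$?
\end{problem}

The answer is no by Bridson--Grunewald~\cite{BG04}. Finitely generated counterexamples had been found before by Platonov--Tavgen~\cite{PT86}. Long--Reid~\cite{LR11} named the groups that contain no counterexample.

\begin{definition}
A group $\pi$ is \emph{Grothendieck rigid} if $\pi$ itself is the only finitely generated subgroup $\G\subset\pi$ for which $\what{\G}\to\what{\pi}$ is an isomorphism.
\end{definition}

Long--Reid established this property for closed geometric and for finite-volume hyperbolic 3-manifolds, and Cavendish~\cite{Ca12} for closed irreducible 3-manifolds. Our purpose is to give a simpler proof of the following theorem of Boileau--Friedl~\cite{BF19}.

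\begin{theorem}\label{thm:main}
Let $M$ be a compact, connected, orientable, irreducible 3-manifold whose boundary is empty or a union of tori. Then $\pi_1(M)$ is Grothendieck rigid.
\end{theorem}

The proof in \cite{BF19} uses the cohomological goodness of 3-manifold groups and acylindrical actions on profinite trees. Sun~\cite{Su23} extended the theorem to all finitely generated 3-manifold groups, using profinite trees and his characterization of separable subgroups~\cite{Su20}. For non-empty boundary one can also combine virtual fibering with the rigidity of mapping tori of free groups, due to Jaikin-Zapirain--Lubotzky~\cite{JL24}. All three routes depend on the virtual specialness theorems of Agol and Wise; see \cite{AFW15} for an account of these.

The proof below has two steps. A count of Betti numbers shows that $\what{\G}\cong\what{\pi}$ forces $\chi(\G)=0$. A cut-and-paste argument then shows that a proper subgroup with $\chi(\G)=0$ lies in a proper subgroup of finite index. The closed case and the bounded case are treated together. Apart from geometrization, every result that we use was published by 2001.

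Several of the ideas have earlier sources. The reduction to $\chi(\G)=0$ is also the first step in \cite{BF19}, where it is deduced from goodness. We use L\"uck approximation instead, as Bridson--Conder--Reid~\cite{BCR16} did to compare groups with the same finite quotients. Semicovers were introduced by Przytycki--Wise~\cite{PW14}. Lemma~\ref{lem:semicover} is a variant of Liu's result~\cite{Li17} that they embed in finite covers, and its proof follows the gluing methods of Hall~\cite{Ha49} and Hempel~\cite{He87}. The closest earlier result to the second step is Sun's characterization~\cite{Su20}. What we add is the observation that for $\chi(\G)=0$ classical tools suffice, and that no other case is needed.

\subsection*{Conventions}
A 3-manifold is compact, connected and orientable, except that covering spaces may be non-compact. Base points are suppressed.

\section{Preliminaries}
Throughout this section $M$ is an irreducible 3-manifold with empty or toroidal boundary and infinite fundamental group $\pi$. In particular $M$ is aspherical.

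\subsection{Separable and dense subgroups}\label{section:dense}

\begin{definition}
A subgroup is \emph{separable} if it is an intersection of finite-index subgroups. It is \emph{dense} if it lies in no proper finite-index subgroup.
\end{definition}

A subgroup of $\pi$ is dense if and only if it maps onto every finite quotient of $\pi$. So a map $q\colon P\to M$ from a connected manifold has dense image in $\pi$ if and only if every connected finite cover of $M$ pulls back to a connected cover of $P$.

Separability has the following standard consequence \cite[Lemma~1.4]{Sco78}.

\begin{lemma}\label{lem:embed}
Let $W\to M$ be a connected covering such that $\pi_1(W)$ is separable in $\pi$, and let $Z\subset W$ be compact. Then $W\to M$ factors through a connected finite cover $\ol{W}$ such that $W\to\ol{W}$ is injective on $Z$.
\end{lemma}

\begin{proof}
Choose a compact subset $\wti{Z}$ of the universal cover that projects onto $Z$. Only finitely many $g\in\pi$ satisfy $g\wti{Z}\cap\wti{Z}\neq\emptyset$. Let $\ol{W}$ correspond to a finite-index subgroup that contains $\pi_1(W)$ and omits each such $g$ that is not in $\pi_1(W)$.
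\end{proof}

We use two classical separability theorems.

\begin{theorem}\label{thm:separable}\
\begin{enumerate}
\item If $M$ is Seifert fibered, every finitely generated subgroup of $\pi$ is separable.
\item For every $M$, each finitely generated abelian subgroup of $\pi$ is separable. In particular $\pi$ is residually finite.
\end{enumerate}
\end{theorem}

Part (1) is due to Scott~\cite{Sco78}. Part (2) is due to Hamilton~\cite{Ham01} if $M$ is Haken or closed hyperbolic. By geometrization every other $M$ is covered by (1).

\subsection{Euler characteristics and Betti numbers}
Let $\G\subset\pi$ be a non-trivial finitely generated subgroup and let $X\to M$ be the corresponding cover. It is irreducible by \cite{MSY82}. By Scott~\cite{Sco73} there is a compact submanifold $K\subset X$ such that $\pi_1(K)\to\pi_1(X)=\G$ is an isomorphism. After filling its boundary spheres with balls in $X$, the manifold $K$ is irreducible and aspherical. We call it a \emph{core} for $\G$. Since $\partial K$ contains no spheres,
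\begin{equation}\label{eq:chi}
\chi(\G)\,=\,\chi(K)\,=\,\tfrac12\chi(\partial K)\,\leq\,0,
\end{equation}
with equality exactly when $\partial K$ is a (possibly empty) union of tori. If in addition $\G$ is non-abelian, then $K$ is not a solid torus, so these tori are incompressible.

\begin{theorem}\label{thm:betti}
Let $\pi_{(1)}\supset\pi_{(2)}\supset\cdots$ be finite-index normal subgroups of $\pi$ with trivial intersection. Then $b_1(\pi_{(n)})/[\pi:\pi_{(n)}]\to 0$.
\end{theorem}

Indeed, the sequence converges to the first $L^2$-Betti number of $M$ by L\"uck's approximation theorem~\cite{Lu94}. By Lott--L\"uck~\cite[Theorem~0.1]{LL95} and geometrization, this number is $-\chi(M)=0$.

\subsection{The JSJ-decomposition}
Given a finite collection $\TT$ of disjoint incompressible tori in $M$, the components of $M$ cut along $\TT$ are called the \emph{pieces}. A 3-manifold is \emph{atoroidal} if every $\pi_1$-injective map of a torus into it is homotopic into the boundary. The next theorem collects the standard properties of the JSJ-tori; see \cite[Chapter~V]{JS79}, \cite{Jo79} and \cite[Chapter~1]{AFW15}.

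\begin{theorem}\label{thm:jsj}
There is a finite, possibly empty, collection $\TT$ of disjoint incompressible tori in $M$ such that
\begin{enumerate}
\item every piece is Seifert fibered or atoroidal, and
\item every $\pi_1$-injective map of a torus into $M$ is homotopic to a map that misses $\TT$.
\end{enumerate}
\end{theorem}

We also need a special case of a theorem of Waldhausen~\cite[Theorem~6.1]{Wa68}.

\begin{theorem}\label{thm:waldhausen}
Let $K$ and $N$ be irreducible 3-manifolds whose boundaries are non-empty unions of incompressible tori. A $\pi_1$-injective map $(K,\partial K)\to(N,\partial N)$ is homotopic either to a covering map or to a map into $\partial N$.
\end{theorem}

\begin{lemma}\label{lem:piece}
If $M$ is Seifert fibered or atoroidal, then every non-trivial finitely generated subgroup $\G\subset\pi$ with $\chi(\G)=0$ is separable.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:separable} we may assume that $M$ is atoroidal and that $\G$ is non-abelian. We show that $\G$ has finite index. Let $K$ be a core for $\G$. If $K$ is closed, then it is the whole cover and we are done. Otherwise $\partial K$ consists of incompressible tori, so the projection $K\to M$ is homotopic to a map that takes $\partial K$ into $\partial M$. Since $\G$ is non-abelian, $\partial M$ is incompressible and the map is not homotopic into $\partial M$. By Theorem~\ref{thm:waldhausen} it is homotopic to a covering map, which has finite degree because $K$ is compact.
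\end{proof}

\subsection{Semicovers}
Let $\TT$ be any finite collection of disjoint incompressible tori in $M$.

\begin{definition}
Take finitely many connected finite covers of pieces of $M$, called \emph{blocks}, and glue some of their boundary tori in pairs. The two tori of a pair must lie over the two sides of one torus of $\TT$, and the gluing homeomorphism must commute with the projections to $M$. The resulting map $q\colon P\to M$ is a \emph{semicover} of $(M,\TT)$.
\end{definition}

If all boundary tori over $\TT$ have been glued, then $q$ is a finite covering.

\begin{lemma}\label{lem:semicover}
Let $q\colon P\to M$ be a connected semicover such that $q_*\pi_1(P)$ is dense in $\pi$. Then $q$ is injective on $P\sm q^{-1}(\TT)$.
\end{lemma}

\begin{proof}
Suppose first that every boundary torus of a block that lies over a torus of $\TT$ maps to it with degree one. Add disjoint copies of pieces of $M$ until the blocks over every piece have the same total degree $d$. Then exactly $d$ boundary tori lie over each side of each $T\in\TT$, and the two sides have equally many unglued ones. Glue these in pairs, using their identifications with $T$. The result is a finite cover of $M$. The fundamental group of the component that receives $P$ contains a dense subgroup of $\pi$, so this component has degree one. As we only made identifications over $\TT$, the lemma follows in this case.

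In general, let $S$ be a boundary torus of a block, lying over $T\in\TT$. The group $\pi_1(S)$ has finite index in $\pi_1(T)$, and it is separable in $\pi$ by Theorem~\ref{thm:separable}~(2). Separating it from representatives of its finitely many other cosets in $\pi_1(T)$, we find a finite-index normal subgroup $\pi'\subset\pi$ with
\[ \pi'\cap\pi_1(T)\,\subset\,\pi_1(S). \]
By taking an intersection we arrange this for all $S$ at once. Let $M'\to M$ be the cover corresponding to $\pi'$, let $\TT'$ be the preimage of $\TT$, and let $q'\colon P'\to M'$ be the pullback of $q$. This is a semicover of $(M',\TT')$. By the displayed inclusion, the boundary tori of its blocks that lie over $\TT'$ all have degree one. By the criterion in Section~\ref{section:dense}, $P'$ is connected and its fundamental group has dense image in $\pi'$. So the first case applies to $q'$.

Now let $x,y\in P$ satisfy $q(x)=q(y)\notin\TT$, and choose $m\in M'$ over this point. The points $(x,m)$ and $(y,m)$ of $P'$ have the same image under $q'$. Hence $x=y$.
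\end{proof}

\section{Proof of Theorem~\ref{thm:main}}
Let $M$ be an irreducible 3-manifold with empty or toroidal boundary and put $\pi=\pi_1(M)$. Let $\G\subset\pi$ be a finitely generated subgroup such that $\what{\G}\to\what{\pi}$ is an isomorphism. We must show that $\G=\pi$.

\subsection{Proof of Theorem~\ref{thm:main} - reduction to Euler characteristic zero}
There is nothing to prove if $\pi$ is finite, so let $\pi$ be infinite. Since $\what{\G}\to\what{\pi}$ is onto, $\G$ is dense. If $\G$ is abelian, then it is also separable by Theorem~\ref{thm:separable}~(2), and so $\G=\pi$. Assume from now on that $\G$ is non-abelian, and let $K$ be a core for $\G$.

As $\pi$ is residually finite, we can choose subgroups $\pi_{(n)}$ as in Theorem~\ref{thm:betti}. Put $d_n=[\pi:\pi_{(n)}]$ and $\G_{(n)}=\G\cap\pi_{(n)}$. By density $[\G:\G_{(n)}]=d_n$. The completions of $\G_{(n)}$ and $\pi_{(n)}$ are the kernels of the maps from $\what{\G}$ and $\what{\pi}$ to $\pi/\pi_{(n)}$, so they are isomorphic. The first Betti number of a finitely generated group is determined by its finite abelian quotients. Hence $b_1(\G_{(n)})=b_1(\pi_{(n)})$.

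Let $K_n\to K$ be the cover corresponding to $\G_{(n)}$. Since $b_3(K_n)\leq b_0(K_n)$, we have
\[ -d_n\,\chi(\G)\,=\,-\chi(K_n)\,\leq\,b_1(K_n)\,=\,b_1(\pi_{(n)}). \]
Dividing by $d_n$ and applying Theorem~\ref{thm:betti} gives $\chi(\G)\geq 0$. Thus $\chi(\G)=0$ by \eqref{eq:chi}, and Theorem~\ref{thm:main} is reduced to the following statement.

\begin{proposition}\label{prop:dense}
Let $M$ be an irreducible 3-manifold with empty or toroidal boundary and infinite fundamental group $\pi$. If $\G\subset\pi$ is finitely generated, non-abelian and dense, and $\chi(\G)=0$, then $\G=\pi$.
\end{proposition}

\subsection{Proof of Proposition~\ref{prop:dense}}
Let $\TT$ be as in Theorem~\ref{thm:jsj} and let $p\colon X\to M$ be the cover corresponding to $\G$. Cut $X$ along $p^{-1}(\TT)$ and let $\GG$ be the dual graph. A vertex $v$ of $\GG$ corresponds to a component $X_v$ of the cut manifold, and $X_v$ covers a piece $M_v$ of $M$. An edge corresponds to a component of $p^{-1}(\TT)$, which is a plane, an open annulus or a torus.

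For a connected subgraph $\Delta\subset\GG$, let $X_\Delta$ be obtained by gluing the $X_v$ with $v\in\Delta$ along the edges of $\Delta$. The map $X_\Delta\to X$ is $\pi_1$-injective, because $\TT$ is incompressible. Call $\Delta$ \emph{admissible} if it is finite, all its edges are tori, and $\pi_1(X_\Delta)=\G$.

\begin{lemma}\label{lem:exists}
There is an admissible subgraph.
\end{lemma}

\begin{proof}
Let $K\subset X$ be a core. Its boundary consists of incompressible tori, so by Theorem~\ref{thm:jsj}~(2) the map $p|_K$ is homotopic to a map $f$ with $f(\partial K)\cap\TT=\emptyset$. By the usual surgery argument \cite[Lemma~6.5]{He76}, which changes $f$ only in the interior of $K$, we may assume that $f$ is transverse to $\TT$ and that $f^{-1}(\TT)$ is a closed incompressible surface without spherical components. Each component is orientable and its fundamental group injects into $\Z^2$, so it is a torus.

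Lifting the homotopy gives a lift $g\colon K\to X$ of $f$ that is an isomorphism on fundamental groups. Let $\Delta$ consist of the vertices and edges that $g(K)$ meets. This is a finite connected subgraph. The fundamental group of each of its edges contains $\Z^2$, so each edge is a torus. Since $g$ factors through $X_\Delta$, we have $\pi_1(X_\Delta)=\G$.
\end{proof}

\begin{lemma}\label{lem:vertex}
If $v$ is a vertex of an admissible subgraph $\Delta$, then $\pi_1(X_v)$ is separable in $\pi_1(M_v)$.
\end{lemma}

\begin{proof}
The group $\G$ splits as a finite graph of groups over $\Delta$, with vertex groups $\pi_1(X_w)$ and edge groups $\Z^2$. Since $\G$ and the edge groups are finitely generated, so are the vertex groups, by the normal form theorem. Each vertex group is non-trivial, as it contains an edge group or equals $\G$. Because $\chi(\Z^2)=0$, additivity of the Euler characteristic gives
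\[ 0\,=\,\chi(\G)\,=\,\sum_{w\in\Delta}\chi(\pi_1(X_w)). \]
No term is positive by \eqref{eq:chi}, so every term vanishes. Now apply Lemma~\ref{lem:piece} to $M_v$.
\end{proof}

\begin{lemma}\label{lem:injective}
If $\Delta$ is admissible, then the $X_v$ with $v\in\Delta$ map homeomorphically onto distinct pieces of $M$.
\end{lemma}

\begin{proof}
Otherwise there are distinct points $x,y\in X_\Delta$ with $p(x)=p(y)\notin\TT$. For $v\in\Delta$ let $Z_v\subset X_v$ consist of the boundary tori that belong to edges of $\Delta$, together with whichever of $x$ and $y$ lie in $X_v$. This set is compact. By Lemmas~\ref{lem:vertex} and~\ref{lem:embed}, the map $X_v\to M_v$ factors through a finite cover $\ol{X}_v$ in which $Z_v$ embeds.

The tori in $Z_v$ then map homeomorphically onto distinct boundary tori of $\ol{X}_v$. We can therefore glue the $\ol{X}_v$ along the edges of $\Delta$, exactly as the $X_v$ are glued in $X_\Delta$. This gives a connected semicover $q\colon P\to M$ through which $X_\Delta\to M$ factors. Thus $q_*\pi_1(P)$ contains $\G$ and is dense. But $x$ and $y$ have distinct images in $P$, which contradicts Lemma~\ref{lem:semicover}.
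\end{proof}

By Lemma~\ref{lem:injective} the number of edges of an admissible subgraph is bounded in terms of $M$. Using Lemma~\ref{lem:exists}, choose an admissible $\Delta$ with as many edges as possible. Let $e$ be an edge of $\GG$ with an endpoint $v\in\Delta$. By Lemma~\ref{lem:injective} the manifold $X_v$ is compact, so $e$ is a torus. Adding $e$ and its endpoints to $\Delta$ therefore gives an admissible subgraph, and maximality shows that $e$ already lies in $\Delta$.

As $\GG$ is connected, it follows that $\Delta=\GG$. By Lemma~\ref{lem:injective} the covering $p$ has degree one, that is, $\G=\pi$. This proves Proposition~\ref{prop:dense}, and with it Theorem~\ref{thm:main}. \qed

\end{document}
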